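# A short proof of the algebraic dimension formula for LVMB manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thiella proved that on an LVMB manifold with no nonzero holomorphic 1-form, every meromorphic function is a rational function of the invariant Laurent monomials. Hence the algebraic dimension equals Meersseman's lower bound. We give a short elementary proof. We restrict the function to a slice, write it near one point as an arbitrary quotient of power series, and apply linear independence of characters.

## 1. The theorem

### Setting

An LVMB datum $(\Lambda,\mathcal T^*)$ consists of points $\Lambda_1,\dots,\Lambda_n\in\mathbb C^m$ and a nonempty family $\mathcal T^*$ of subsets of $\{1,\dots,n\}$. Each subset indexes a real affine basis of $\mathbb C^m$, and the family satisfies Bosio's conditions [1]. Define linear forms on $\mathbb C^{m+1}=\mathbb C\times\mathbb C^m$ by
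$$\ell_j(t,u)=t+\langle\Lambda_j,u\rangle ,$$
and put
$$U=\bigcup_{\sigma\in\mathcal T^*}\{x\in\mathbb C^n: x_j\ne0\text{ for all }j\in\sigma\},$$
$$G=\big\{(e^{2\pi i\ell_1(v)},\dots,e^{2\pi i\ell_n(v)}):v\in\mathbb C^{m+1}\big\}\subset(\mathbb C^*)^n .$$

The group $G$ acts on $U$ by coordinatewise multiplication, and the **LVMB manifold** is $N=U/G$. This is the usual quotient $\mathbb P(U)/\mathbb C^m$, with the variable $t$ accounting for the projectivization.

By Bosio's construction, $N$ is a compact connected complex manifold and $U\to N$ is a holomorphic submersion. We make no other use of Bosio's conditions. Holomorphic and meromorphic functions on $N$ are therefore the $G$-invariant ones on $U$. We write $\mathcal M(N)$ for the field of meromorphic functions. Its transcendence degree over $\mathbb C$ is the **algebraic dimension** $\dim_{\rm alg}N$.

An index is **indispensable** if it lies in every $\sigma\in\mathcal T^*$. We number the indispensable indices $1,\dots,k$, where $k\ge0$.

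A Laurent monomial $x^s=x_1^{s_1}\cdots x_n^{s_n}$ is $G$-invariant exactly when $s$ lies in the lattice
$$I(\Lambda)=\Big\{s\in\mathbb Z^n:\sum s_j\ell_j=0\Big\}=\Big\{s\in\mathbb Z^n:\sum s_j=0,\ \sum s_j\Lambda_j=0\Big\}.$$
Let $a(\Lambda)$ be the rank of $I(\Lambda)$.

**Theorem** (Thiella [10, Theorems 1 and 2]). *Suppose that $h^{1,0}(N)=\dim H^0(N,\Omega^1_N)$ is zero, or that $k\le2$. Then*
$$\mathcal M(N)=\mathbb C\big(x^s:s\in I(\Lambda)\big),$$
*and this field is purely transcendental of degree $a(\Lambda)$ over $\mathbb C$. In particular, $\dim_{\rm alg}N=a(\Lambda)$, and the algebraic reduction of $N$ is birational to $\mathbb{CP}^{a(\Lambda)}$.*

### Previous results

Meersseman [7, Theorem 4] proved that $\dim_{\rm alg}N\ge a(\Lambda)$, with equality when $k=0$. He worked with LVM manifolds, and it is noted in [10] that his proof extends to LVMB manifolds.

Loeb and Nicolau [6] described the meromorphic functions for a class of complex structures on products of two odd-dimensional spheres. Panov, Ustinovskiy and Verbitsky [8, Corollary 4.16] showed that generic complex moment-angle manifolds have algebraic dimension zero. Istrati and Otiman [3, §4] computed the algebraic dimension of diagonal Hopf manifolds.

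To my knowledge, the only previous proof of the full theorem is Thiella's. It has seven steps. It uses factors of automorphy on a universal cover, the Oka–Grauert principle, a system of linear partial differential equations with a convergence estimate, and a finiteness lemma based on Gale duality and asymptotic cones.

### What is new

The contribution of this note is the proof, which needs none of those tools and treats all $k\ge0$ at once. Besides linear algebra and the basic properties of holomorphic and meromorphic functions, it uses two classical facts.

* **Levi's extension theorem** [2, Ch. 9, §5]. A meromorphic function on the complement of an analytic set of codimension at least 2 in a complex manifold extends uniquely to a meromorphic function on the whole manifold. The proof in [10] also begins with this theorem.
* **Independence of characters** [5, Ch. VI, §4]. Distinct homomorphisms from a group to $\mathbb C^*$ are linearly independent over $\mathbb C$.

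No result of [7] or [10] is assumed.

## 2. A lemma on diagonal groups

We write $\mathbb N=\{0,1,2,\dots\}$.

**Lemma.** *Let $H$ be any subgroup of $(\mathbb C^*)^r$. Suppose that no monomial $w^A$ with $A\in\mathbb N^r\setminus\{0\}$ is $H$-invariant. Then every $H$-invariant meromorphic function $f$ on $\mathbb C^r$ is a rational function of $H$-invariant Laurent monomials.*

*Proof.* Near the origin, write $f=P/Q$ in any way, with convergent power series
$$P=\sum_{A\in\mathbb N^r} p_Aw^A,\qquad Q=\sum_{A\in\mathbb N^r} q_Aw^A\neq0 .$$
Let $\chi_A$ be the character $h\mapsto h^A$ of $H$. Choose $A_0$ with $q_{A_0}\ne0$, and set
$$E=\{A\in\mathbb N^r:\chi_A=\chi_{A_0}\},\qquad P_0=\sum_{A\in E}p_Aw^A,\qquad Q_0=\sum_{A\in E}q_Aw^A\ne0 .$$

The set $E$ is finite. Otherwise, take an infinite sequence of distinct elements of $E$. Passing to a subsequence $r$ times, we make it nondecreasing in every coordinate. Two of its terms then give $A,B\in E$ with $B-A\in\mathbb N^r\setminus\{0\}$. The monomial $w^{B-A}$ is $H$-invariant, contrary to the hypothesis. Thus $P_0$ and $Q_0$ are polynomials.

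For each $h\in H$, invariance of $f$ gives the identity of power series
$$P(hw)\,Q(w)=Q(hw)\,P(w).\tag{1}$$
Comparing coefficients of $w^C$, we obtain
$$\sum_{A+B=C}(p_Aq_B-q_Ap_B)\,\chi_A(h)=0\qquad\text{for all }h\in H .$$
This is a finite linear relation among characters of $H$. By independence of characters, the total coefficient of $\chi_{A_0}$ vanishes:
$$\sum_{A+B=C,\ A\in E}(p_Aq_B-q_Ap_B)=0 .$$
Since this holds for every $C\in\mathbb N^r$, we have $P_0Q=Q_0P$. Hence
$$f=\frac{P_0}{Q_0}=\frac{\sum_{A\in E}p_A\,w^{A-A_0}}{\sum_{A\in E}q_A\,w^{A-A_0}}$$
near the origin, and so on all of $\mathbb C^r$ by the identity principle. Each $w^{A-A_0}$ with $A\in E$ is $H$-invariant. ∎

## 3. Proof of the theorem

Put $r=n-k$, and write $x=(z,w)\in\mathbb C^k\times\mathbb C^r$. By the definition of indispensable indices,
$$U=(\mathbb C^*)^k\times V,$$
where $\mathbb C^r\setminus V$ is a union of coordinate subspaces. Each index $j>k$ is omitted by some $\sigma\in\mathcal T^*$, so $V$ contains every point with at most one zero coordinate. Hence $\mathbb C^r\setminus V$ has codimension at least 2. In particular, $V$ is connected.

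**Step 1. The linear map $L=(\ell_1,\dots,\ell_k):\mathbb C^{m+1}\to\mathbb C^k$ is surjective.**

Suppose not. Then $\sum_{j\le k}c_j\ell_j=0$ for some nonzero $c\in\mathbb C^k$. This is impossible for $k\le2$, because each $\ell_j$ has coefficient 1 in $t$, and the indispensable points, being part of an affine basis, are distinct.

For general $k$, consider
$$\omega=\sum_{j\le k}c_j\,\frac{dz_j}{z_j}.$$
This is a nonzero $G$-invariant holomorphic 1-form on $U$. It vanishes along the orbits, since its pullback to $\mathbb C^{m+1}$ by any orbit map is $2\pi i\sum_{j\le k} c_j\,d\ell_j=0$. So it descends to a nonzero holomorphic 1-form on $N$, contradicting $h^{1,0}(N)=0$.

**Step 2. Restriction to a slice.**

Let $\mathbf 1=(1,\dots,1)\in(\mathbb C^*)^k$, and put
$$S=\{\mathbf 1\}\times V,\qquad H=\{h\in(\mathbb C^*)^r:(\mathbf 1,h)\in G\}.$$
By Step 1, the projection $G\to(\mathbb C^*)^k$ is surjective, so every $G$-orbit in $U$ meets $S$.

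Let $F\in\mathcal M(N)$, viewed as a function on $U$. The set where $F$ is holomorphic is nonempty and $G$-invariant, so it meets $S$. Since $S$ is connected and is not contained in the polar set of $F$, the restriction $F(\mathbf 1,w)$ is a meromorphic function on $V$. It is $H$-invariant, and by Levi's theorem it extends to an $H$-invariant meromorphic function on $\mathbb C^r$. We obtain a $\mathbb C$-linear homomorphism of fields
$$\rho:\mathcal M(N)\longrightarrow\mathcal M(\mathbb C^r)^H,\qquad \rho(F)(w)=F(\mathbf 1,w).$$
Like every homomorphism of fields, it is injective.

**Step 3. Every $H$-invariant Laurent monomial $w^A$, $A\in\mathbb Z^r$, is the restriction of a $G$-invariant Laurent monomial $z^{-b}w^A$.**

Invariance of $w^A$ under $H$ means that the linear form
$$\lambda=\sum_{j=1}^rA_j\,\ell_{k+j}$$
takes integer values on $L^{-1}(\mathbb Z^k)$. In particular, $\lambda$ vanishes on the vector space $\ker L$. So $\lambda=\sum_{j\le k}b_j\ell_j$ for some $b\in\mathbb C^k$. Evaluating at an $L$-preimage of the $j$-th standard basis vector, which exists by Step 1, shows that $b_j\in\mathbb Z$. Thus $(-b,A)\in I(\Lambda)$ and $\rho(z^{-b}w^A)=w^A$.

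**Step 4. Conclusion.**

Suppose that $A\in\mathbb N^r$ and that $w^A$ is $H$-invariant. Its lift $z^{-b}w^A$ is holomorphic on $U$, so it defines a holomorphic function on the compact connected manifold $N$. That function is constant, so $A=0$. Hence $H$ satisfies the hypothesis of the Lemma.

Let $K=\mathbb C(x^s:s\in I(\Lambda))\subset\mathcal M(N)$. The Lemma and Step 3 give
$$\rho(\mathcal M(N))\subset\mathcal M(\mathbb C^r)^H\subset\rho(K).$$
Since $\rho$ is injective, $\mathcal M(N)=K$.

Finally, let $y_1,\dots,y_{a(\Lambda)}$ be the monomials whose exponents form a $\mathbb Z$-basis of $I(\Lambda)$. They generate $K$. Distinct monomials in the $y_i$ are distinct Laurent monomials in $x$, and so are linearly independent. Therefore the $y_i$ are algebraically independent, and $K$ is purely transcendental of degree $a(\Lambda)$. ∎

## 4. Remarks

**Why the proof is shorter.** Most of the work in [10] goes into normalizing a global coprime numerator and denominator until both transform by a character of the group. Three observations make this work, and the convex geometry, unnecessary.

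1. The hypothesis is used at the start, to set the indispensable coordinates equal to 1. The remaining group $H$ fixes the origin of $\mathbb C^r$, so a single germ suffices. No covering space or line bundle appears.
2. The numerator and denominator need no normalization, and need not even be coprime. For any presentation $f=P/Q$, the parts $P_0,Q_0$ belonging to one character already have quotient $f$. This replaces the differential equations and their convergence estimate.
3. The finiteness of $E$ follows from the constancy of holomorphic functions on $N$. This replaces Gale duality and asymptotic cones.

**Scope.** Apart from the clause about $k\le2$, the proof never uses the special shape of the forms $\ell_j$. It applies to arbitrary linear forms, provided that $U$ is the complement of a union of coordinate subspaces and $U\to U/G$ is a holomorphic submersion onto a compact manifold with $h^{1,0}=0$. The lattice is then $\{s\in\mathbb Z^n:\sum s_j\ell_j=0\}$. In particular, the proof covers the complex moment-angle manifolds of [8] with $h^{1,0}=0$. The example following Theorem 1 in [10] shows that the vanishing hypothesis cannot simply be dropped.

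**Sources of ideas.** The logarithmic forms in Step 1 and the use of Levi's theorem are as in [10]. Writing an invariant rational function as a quotient of semi-invariants is a classical device of invariant theory [9, §3]. A related statement for ideals of formal power series is [4, Theorem 3.1]. The subsequence argument in the Lemma is the usual proof of Dickson's lemma. For a single diagonal contraction, identity (1) is used in [3], where its lowest-order terms are compared to treat the case with no invariant Laurent monomials other than 1. A reduction to Hopf manifolds, similar in spirit to Step 2, is used in [8] to study divisors in the generic case.

## References

1. F. Bosio, *Variétés complexes compactes : une généralisation de la construction de Meersseman et López de Medrano–Verjovsky*, Ann. Inst. Fourier **51** (2001), 1259–1297.
2. H. Grauert and R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.
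3. N. Istrati and A. Otiman, *On some properties of Hopf manifolds*, arXiv:2503.19562.
4. N. Kruff, *Invariant ideals of local analytic and formal vector fields*, arXiv:1811.02389.
5. S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
6. J.-J. Loeb and M. Nicolau, *Holomorphic flows and complex structures on products of odd-dimensional spheres*, Math. Ann. **306** (1996), 781–817.
7. L. Meersseman, *A new geometric construction of compact complex manifolds in any dimension*, Math. Ann. **317** (2000), 79–115.
8. T. Panov, Y. Ustinovskiy and M. Verbitsky, *Complex geometry of moment-angle manifolds*, Math. Z. **284** (2016), 309–333; arXiv:1308.2818.
9. V. L. Popov and E. B. Vinberg, *Invariant theory*, in *Algebraic Geometry IV*, Encyclopaedia Math. Sci. **55**, Springer, 1994.
10. F. Thiella, *Algebraic Dimension and Reduction of LVMB manifolds*, arXiv:2609.35605 (2026).
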